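# Hellinger multivariable spectrum approximation: arbitrary priors and the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the approximation of a multivariable spectrum in the Hellinger distance under covariance constraints. The existence theorem of Ferrante, Pavon and Ramponi assumes a bounded, coercive prior on the unit circle. We allow any positive semidefinite matrix measure on the $d$-torus, and give a necessary and sufficient condition on the prior for the conclusion of that theorem to hold. Coercive priors satisfy the condition exactly when $d\le4$, whatever the number of channels, and no prior satisfies it when $d\ge5$. On the circle, coercivity can be relaxed to $\Psi^{-1}\in L^{1/3}$, and this exponent is optimal. We also characterize the optimal spectra when the condition fails, and find the sharp dimension bound for a family of divergences containing the Hellinger criterion. Finally, for rational priors on the circle, the dual problem is shown to be a finite semidefinite program.

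## I. INTRODUCTION

Convex optimization has been a basic tool for moment problems with complexity constraint since the work of Byrnes, Georgiou, Gusev and Lindquist [2], [6]. One is given an a priori spectrum $\Psi$ and the output covariance $\Sigma$ of a bank of filters $G$. The task is to find the spectrum closest to $\Psi$ among those which reproduce $\Sigma$. The delicate step is to prove that the dual problem has a solution in the interior of its domain.

In [4], Ferrante, Pavon and Ramponi extended the Hellinger distance to $m\times m$ spectra. Their main result, Theorem 7.2, concerns a bounded, coercive $\Psi$ on the unit circle and a feasible $\Sigma>0$. It states that the optimal spectrum is

$$\hat\Phi=(I+G^*\hat\Lambda G)^{-1}\,\Psi\,(I+G^*\hat\Lambda G)^{-1},\qquad I+G^*\hat\Lambda G>0, \tag{1}$$

for an essentially unique $\hat\Lambda$. Convergence of a Newton algorithm [13], well-posedness [14] and a weighted version [20] followed, all for bounded, coercive priors on the circle. The Itakura–Saito criterion of [3] gives solutions of lower degree under the same hypothesis.

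For random fields on $\mathbb Z^d$, entropy criteria may produce a singular part as soon as $d\ge3$, see [9], [7]. The closest results to ours concern the $\tau$-divergence with $\tau=1-1/\nu$. For $\nu=2$ and a white prior, this is the Hellinger criterion. Zhu, Ferrante, Karlsson and Zorzi [17] excluded a singular part when $\nu\ge md/2+1$ and the prior is rational and coercive. For $\nu=2$, this covers $md\le2$. In a scalar problem with cepstral constraints, Zhu and Zorzi [18] obtained the condition $\nu\ge d/2$, so that the sufficiency of $d\le4$ for $m=1$ is implicit in their work. Singular multipliers arise in their recent one-dimensional study [19], where they are avoided by regularization.

In this paper, we determine exactly when (1) holds. The prior may be any matrix measure, and $d$ and $m$ are arbitrary. The main result, Theorem 5.2, says that (1) holds for all banks and all strictly feasible data if and only if

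$$\int_{|t|<1}\frac{v(t)^*\,d\Psi(\theta_0+t)\,v(t)}{|t|^4}=\infty$$

for every frequency $\theta_0$ and every *affine* vector function $v$ with $v(0)\neq0$. Constant vectors do not suffice, so the condition cannot be tested on scalar projections of the prior. We also solve the approximation problem with no assumption on the prior (Theorem 4.2), and replace $\nu\ge md/2+1$ by the sharp bound $\nu\ge d/2$ for every $m$ (Theorem 7.1). The degree of (1) is not lowered by these results.

The paper is organized as follows. Sections II and III set up the moment problem and the distance for measures. Section IV derives the optimality conditions, and Section V proves the main result. Section VI treats uniqueness and spectral lines on the circle. Section VII deals with dimensions above four, and Section VIII with the semidefinite formulation. A construction used for the converse statements is given in the Appendix.

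## II. A GENERALIZED MOMENT PROBLEM ON THE TORUS

Write $\theta\in\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ and $z_j=e^{i\theta_j}$. Let $\mathcal M_+$ be the set of finite Borel measures on $\mathbb T^d$ with values in the positive semidefinite $m\times m$ matrices. Its elements are called *spectra*, and $\|\Phi\|_1:=\operatorname{tr}\Phi(\mathbb T^d)$. A spectral density is identified with a measure through the normalized Lebesgue measure $d\theta$. If $\Phi$ has density $\Phi_\lambda$ with respect to a scalar measure $\lambda$, and $X$ is a Borel matrix function, then $X\Phi X^*$ is the measure with density $X\Phi_\lambda X^*$. The Moore–Penrose inverse is written $X^+$.

A *bank* is an $n\times m$ rational matrix function $G$ of $z$, whose denominators do not vanish on $\mathbb T^d$ and which has rank $m$ at every point of $\mathbb T^d$. The banks of [4] are

$$d=1,\qquad G(z)=(zI-A)^{-1}B, \tag{2}$$

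with $A$ stable, $B$ of full column rank and $(A,B)$ reachable. A *covariance bank* is $G=\operatorname{col}(z^{-k}I)_{k\in\mathcal K}$, with $\mathcal K\subset\mathbb Z^d$ finite. For such a bank, $G^*MG$ with $M=M^*$ ranges over all Hermitian trigonometric polynomials with exponents in $\mathcal K-\mathcal K$.

Define

$$\Gamma(\Phi):=\int G\,d\Phi\,G^*,\qquad \mathcal C:=\Gamma(\mathcal M_+).$$

Let $\operatorname{Range}\Gamma$ be the real span of $\mathcal C$. The relative interior $\mathcal C^\circ$ of $\mathcal C$ is the set of *strictly feasible* covariances. Since $G^*G\ge\gamma I$ for some $\gamma>0$, we have $\gamma\|\Phi\|_1\le\operatorname{tr}\Gamma(\Phi)$. Hence the fibres of $\Gamma$ in $\mathcal M_+$ are weak-* compact, and $\mathcal C$ is a closed convex cone.

For Hermitian $M$, we have $\operatorname{tr}M\Gamma(\Phi)=\int\operatorname{tr}(G^*MG\,d\Phi)$. Thus $M\perp\operatorname{Range}\Gamma$ if and only if $G^*MG\equiv0$. By the supporting hyperplane theorem, for $\Sigma\in\mathcal C$,

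$$\Sigma\in\mathcal C^\circ\iff \operatorname{tr}M\Sigma>0\ \text{ whenever } G^*MG\ge0,\ G^*MG\not\equiv0. \tag{3}$$

For the bank (2), Georgiou [5] showed that every positive definite element of $\operatorname{Range}\Gamma$ belongs to $\mathcal C$, see also [4, Section II]. Since $\Gamma(I)>0$, it follows that $\mathcal C=\{\Sigma\in\operatorname{Range}\Gamma:\Sigma\ge0\}$, and that $\mathcal C^\circ$ consists of its positive definite elements. These are the data considered in [4].

We also allow data on the boundary. Each $\Sigma\in\mathcal C$ lies in the relative interior of a unique face $\mathcal F$ of $\mathcal C$ [15, Theorem 18.2]. This face is a convex cone. If $S,S'\in\mathcal C$ and $S+S'\in\mathcal F$, then $S,S'\in\mathcal F$. In particular, $\mathcal F=\mathcal C\cap\operatorname{span}\mathcal F$. Put

$$V(\theta):=\{v\in\mathbb C^m: G(\theta)vv^*G(\theta)^*\in\mathcal F\}.$$

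*Lemma 2.1:* Each $V(\theta)$ is a subspace, and the orthogonal projection $\Pi(\theta)$ onto it is a Borel function of $\theta$. Moreover, $\Gamma(\Phi)\in\mathcal F$ if and only if $\Phi=\Pi\Phi\Pi$. If $\Sigma\in\mathcal C^\circ$, then $\Pi\equiv I$. For the bank (2), $V(\theta)=\{v:G(\theta)v\in\operatorname{Range}\Sigma\}$.

*Proof:* The first claim follows from the face property and the identity
$$(v+w)(v+w)^*+(v-w)(v-w)^*=2vv^*+2ww^*.$$
The graph of $V$ is closed, so $\operatorname{dist}(x,V(\theta))$ is lower semicontinuous in $\theta$. By polarization, $\Pi$ is Borel.

For $X\ge0$, the face property shows that $GXG^*\in\mathcal F$ if and only if $\operatorname{Range}X\subset V$. Hence $\Phi=\Pi\Phi\Pi$ implies $\Gamma(\Phi)\in\mathcal C\cap\operatorname{span}\mathcal F=\mathcal F$. Conversely, let $\Gamma(\Phi)\in\mathcal F$. Then $\Gamma(\Phi|_E)\in\mathcal F$ for every Borel set $E$. So $G\Phi_\lambda G^*$ lies in $\operatorname{span}\mathcal F$, and therefore in $\mathcal F$, almost everywhere.

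If $\Sigma\in\mathcal C^\circ$, then $\mathcal F=\mathcal C$. For the bank (2), the set $\{S\in\mathcal C:\operatorname{Range}S\subset\operatorname{Range}\Sigma\}$ is a face containing $\Sigma$. Each of its elements satisfies $\Sigma-\varepsilon S\in\mathcal C$ for small $\varepsilon>0$, so this face is $\mathcal F$. $\square$

## III. HELLINGER DISTANCE AND FACTORIZATION OF MEASURES

For $\Phi,\Psi\in\mathcal M_+$ and a scalar measure $\lambda$ dominating both, let

$$d_H^2(\Phi,\Psi):=\int\operatorname{tr}\Big[\Phi_\lambda+\Psi_\lambda-2\big(\Psi_\lambda^{1/2}\Phi_\lambda\Psi_\lambda^{1/2}\big)^{1/2}\Big]d\lambda .$$

By homogeneity, this does not depend on $\lambda$. For bounded, coercive densities, $d_H$ is the distance $\tilde d_H$ of [4, Theorem 6.1]. The integrand is the squared Bures–Wasserstein distance [1], and matrix measures are studied from this viewpoint in [10].

Fix the prior $\Psi$, and put $\mu:=\operatorname{tr}\Psi$ and $W_\Psi:=\Psi_\mu^{1/2}$. Note that $\|W_\Psi(\theta)\|\le1$ for $\mu$-almost every $\theta$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2_{m\times m}(\mu)$. A *splitting* of $\Phi$ is a pair $(W,N)\in L^2_{m\times m}(\mu)\times\mathcal M_+$ with $\Phi=WW^*\mu+N$. Its cost is

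$$c(W,N):=\|W-W_\Psi\|_2^2+\|N\|_1=\|\Phi\|_1+\|\Psi\|_1-2\operatorname{Re}\langle W,W_\Psi\rangle. \tag{4}$$

*Lemma 3.1:* The minimum cost of a splitting of $\Phi$ is attained and equals $d_H^2(\Phi,\Psi)$. This function of $\Phi$ is convex and weak-* lower semicontinuous.

*Proof:* Write $\Phi=\Phi_a\mu+\Phi_s$ with $\Phi_s\perp\mu$. A function $W$ belongs to a splitting if and only if $WW^*\le\Phi_a$, that is, $W=\Phi_a^{1/2}K$ with $\|K\|\le1$ almost everywhere. The maximum of $\operatorname{Re}\operatorname{tr}(W_\Psi^*\Phi_a^{1/2}K)$ over contractions $K$ is $\operatorname{tr}(W_\Psi^*\Phi_aW_\Psi)^{1/2}$. It is attained at a partial isometry given by the polar decomposition, which is a Borel function of $\theta$. This proves the first claim.

The map $W\mapsto WW^*$ is matrix convex, so the pairs $(\Phi,W)$ with $WW^*\mu\le\Phi$ form a convex set. Since (4) is affine in $(\Phi,W)$, convexity follows.

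Let $\Phi_k\to\Phi$ weak-*, with optimal splittings $(W_k,N_k)$. Then $\|W_k\|_2^2\le\|\Phi_k\|_1$ is bounded, so every subsequence has a further subsequence with a weak limit $W$. For each continuous vector function $f$,
$$\int|W^*f|^2d\mu\le\lim\int f^*d\Phi_kf=\int f^*d\Phi f .$$
Thus $W$ belongs to a splitting of $\Phi$. By (4), the cost of this splitting is the limit of the costs. $\square$

*Problem 3.2:* Given $\Psi\in\mathcal M_+$ and $\Sigma\in\mathcal C$,

$$\text{minimize}\quad d_H^2(\Phi,\Psi)\qquad\text{over}\quad\{\Phi\in\mathcal M_+ \mid \Gamma(\Phi)=\Sigma\}.$$

The minimum value is denoted by $f(\Sigma)$.

## IV. OPTIMALITY CONDITIONS

For Hermitian $\Lambda$, put $Q=Q_\Lambda:=I+G^*\Lambda G$. Consider the Lagrangian

$$\begin{aligned}L(W,N)&:=c(W,N)+\operatorname{tr}\Lambda\,\Gamma(WW^*\mu+N)\\&=\langle W,QW\rangle-2\operatorname{Re}\langle W,W_\Psi\rangle+\int\operatorname{tr}(Q\,dN)+\|\Psi\|_1 .\end{aligned}$$

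In this section, $\Pi$ is either the projection of Lemma 2.1 or the identity, and $\tilde Q:=\Pi Q\Pi$. Call $(W,N)$ *admissible* if $W=\Pi W$ and $N=\Pi N\Pi$. All splittings of a spectrum $\Phi=\Pi\Phi\Pi$ are admissible. In particular, this applies to every feasible $\Phi$.

*Lemma 4.1:* A spectrum $\Phi=\Pi\Phi\Pi$ has a splitting that minimizes $L$ over the admissible pairs if and only if

$$\tilde Q\ge0\ \text{ on }\mathbb T^d,\qquad \tilde Q\,\Phi\,\tilde Q=\Pi\Psi\Pi. \tag{5}$$

*Proof:* Let $(W,N)$ be a minimizer. Adding $vv^*\delta_\theta$ to $N$, with $v\in\operatorname{Range}\Pi(\theta)$, shows that $\tilde Q\ge0$. Replacing $N$ by $0$ gives $\int\operatorname{tr}(\tilde Q\,dN)=0$, so that $\tilde QN=0$. The first variation in $W$ gives $\tilde QW=\Pi W_\Psi$. Hence (5) holds.

Conversely, assume (5), and write $\Phi=\Phi_a\mu+\Phi_s$ as before. The matrix $X:=\tilde Q\Phi_a^{1/2}$ satisfies $XX^*=(\Pi W_\Psi)(\Pi W_\Psi)^*$. Therefore $K:=X^+\Pi W_\Psi$ is a contraction and $XK=\Pi W_\Psi$. Put $W:=\Phi_a^{1/2}K$ and $N:=\Phi-WW^*\mu$. This is a splitting with $\tilde QW=\Pi W_\Psi$ and $\tilde QN\tilde Q=0$. For every admissible $(W',N')$,
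$$L(W',N')-L(W,N)=\langle W'-W,\tilde Q(W'-W)\rangle+\int\operatorname{tr}(\tilde Q\,dN')\ge0.\qquad\square$$

*Theorem 4.2:* For every $\Psi\in\mathcal M_+$ and $\Sigma\in\mathcal C$, the following hold.

1) Problem 3.2 has a solution.
2) Suppose a feasible $\Phi$ satisfies (5), for some $\Lambda$ and either choice of $\Pi$. Then the solutions are exactly the feasible spectra that satisfy (5) with the same $\Lambda$ and $\Pi$.
3) With $\Pi$ as in Lemma 2.1, such a pair $\Phi,\Lambda$ exists, with $\Lambda\in\operatorname{Range}\Gamma$.

*Proof:* Part 1) follows from Lemma 3.1 and the compactness of the feasible set.

On splittings of feasible spectra, $L=c+\operatorname{tr}\Lambda\Sigma$. Under the hypothesis of 2), one such splitting minimizes $L$ over all admissible pairs. A feasible spectrum is then optimal if and only if one of its splittings does the same. Lemma 4.1 gives 2).

By Lemma 3.1, $f$ is finite and convex on $\mathcal F$. It therefore has a subgradient $-\Lambda$ at the relative interior point $\Sigma$ [15, Theorem 23.4], and we may take $\Lambda\in\operatorname{Range}\Gamma$. For an admissible pair, $S:=\Gamma(WW^*\mu+N)$ belongs to $\mathcal F$ by Lemma 2.1. Hence
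$$L(W,N)\ge f(S)+\operatorname{tr}\Lambda S\ge f(\Sigma)+\operatorname{tr}\Lambda\Sigma .$$
Equality holds at an optimal splitting of a solution, so Lemma 4.1 gives 3). $\square$

For $\Sigma\in\mathcal C^\circ$, condition (5) reads

$$Q_\Lambda\ge0,\qquad Q_\Lambda\,\Phi\,Q_\Lambda=\Psi. \tag{6}$$

Pointwise, this is the familiar equation for the optimal transport map between Gaussian laws [1]. We call $\Lambda$ a *multiplier* if (6) holds for the solutions $\Phi$. For $Q_\Lambda\ge0$, define the dual functional

$$J(\Lambda):=\operatorname{tr}\Lambda\Sigma+\lim_{\varepsilon\downarrow0}\int\operatorname{tr}\big[(Q_\Lambda+\varepsilon I)^{-1}d\Psi\big].$$

The limit equals $\sup_W\{2\operatorname{Re}\langle W,W_\Psi\rangle-\langle W,QW\rangle\}$, as one sees by exchanging the suprema over $W$ and $\varepsilon$. Thus $\inf L=\|\Psi\|_1+\operatorname{tr}\Lambda\Sigma-J(\Lambda)$. It follows that, for $\Sigma\in\mathcal C^\circ$,

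$$\min J=\|\Psi\|_1-f(\Sigma), \tag{7}$$

and that the minimizers of $J$ are exactly the multipliers.

## V. $d_H$-OPTIMAL APPROXIMATION WITH A REGULAR PRIOR

### A. The existence theorem and its converse

Let
$$\mathcal L^H_\Gamma:=\{\Lambda\in\operatorname{Range}\Gamma: Q_\Lambda>0\text{ on }\mathbb T^d\},\qquad \omega(\Lambda):=\int GQ_\Lambda^{-1}\,d\Psi\,Q_\Lambda^{-1}G^* .$$

*Definition 5.1:* The prior $\Psi$ is *regular* if

$$\mathcal E(\theta_0,v):=\int_{|t|<1}\frac{v(t)^*\,d\Psi(\theta_0+t)\,v(t)}{|t|^4}=\infty$$

for every $\theta_0\in\mathbb T^d$ and every $v(t)=v_0+\sum_{j=1}^dt_jv_j$ with $v_0,\dots,v_d\in\mathbb C^m$ and $v_0\ne0$. The point $t=0$ contributes $\infty$ if $\Psi(\{\theta_0\})v_0\neq0$, and $0$ otherwise.

The prior is *nondegenerate* if $\int p^*d\Psi\,p>0$ for every nonzero vector trigonometric polynomial $p$.

A bank is *separating* if, for all $\theta\ne\theta'$,

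$$\operatorname{rank}\,[\,G(\theta)\ \ G(\theta')\,]=2m,\qquad \operatorname{rank}\,[\,G\ \ \partial_1G\ \cdots\ \partial_dG\,](\theta)=(d+1)m. \tag{8}$$

A covariance bank is separating when $\mathcal K$ contains $0$ and the unit vectors. The bank (2) is separating when $\operatorname{rank}[B\ \ AB]=2m$.

Our main result is the following.

*Theorem 5.2:* Let $d,m\ge1$ and $\Psi\in\mathcal M_+$. The following are equivalent.

1) $\Psi$ is regular.
2) For every bank $G$ and every $\Sigma\in\mathcal C^\circ$, there is $\hat\Lambda\in\mathcal L^H_\Gamma$ with $\omega(\hat\Lambda)=\Sigma$.

When these conditions hold, $\hat\Lambda$ is unique, $\omega$ is a real-analytic diffeomorphism of $\mathcal L^H_\Gamma$ onto $\mathcal C^\circ$, and (1) is the unique solution of Problem 3.2. If $\Psi$ is nondegenerate but not regular, then for *each* separating bank some $\Sigma\in\mathcal C^\circ$ lies outside the image of $\omega$.

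The proof rests on two facts. A singular multiplier forces some $\mathcal E(\theta_0,v)$ to be finite (Lemma 5.3). Conversely, every pair $(\theta_0,v)$ is realized by a singular $Q$ (Lemma 5.4), and such a $Q$ obstructs (1) (Lemma 5.5).

*Lemma 5.3:* Suppose (6) holds for some $\Phi\in\mathcal M_+$, and $Q(\theta_0)v_0=0$ with $v_0\ne0$. Then $\mathcal E(\theta_0,v)<\infty$ for some affine $v$ with $v(0)=v_0$.

*Proof:* Put $Q_0:=Q(\theta_0)$ and $Q_j:=\partial_jQ(\theta_0)$. For $u\in\ker Q_0$, the nonnegative function $u^*Qu$ vanishes at $\theta_0$, so $u^*Q_ju=0$. By polarization, $Q_jv_0$ is orthogonal to $\ker Q_0$, and hence belongs to $\operatorname{Range}Q_0$. Choose $v_j$ with $Q_0v_j=-Q_jv_0$. Taylor's formula gives $|Q(\theta_0+t)v(t)|\le c|t|^2$ for $|t|<1$. By (6),
$$v^*d\Psi\,v=(Qv)^*d\Phi\,(Qv)\le c^2|t|^4\operatorname{tr}d\Phi .$$
Thus $\mathcal E(\theta_0,v)\le c^2\|\Phi\|_1$. $\square$

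The next lemma is proved in the Appendix. The weight $\Omega$ is needed only in Section VII.

*Lemma 5.4:* Let $G$ be separating, let $\Omega>0$ be a $C^2$ matrix function on $\mathbb T^d$, and let $\theta_0,v$ be as in Definition 5.1. There is a Hermitian $\Lambda$ such that $Q=\Omega+G^*\Lambda G$ is positive definite off $\theta_0$, $\ker Q(\theta_0)=\mathbb Cv_0$, and

$$Q(\theta_0+t)^{-1}=\frac{v(t)v(t)^*}{s(t)}+O(1),\qquad s(t)\ge c|t|^2, \tag{9}$$

for small $t\ne0$ and some $c>0$.

*Lemma 5.5:* Suppose $Q_\Lambda\ge0$, $Q_\Lambda\Phi_0Q_\Lambda=\Psi$ with $\Phi_0\in\mathcal M_+$, and $Q_\Lambda(\theta_0)v_0=0$ with $v_0\ne0$. Then $\Phi:=\Phi_0+v_0v_0^*\delta_{\theta_0}$ solves Problem 3.2 for $\Sigma:=\Gamma(\Phi)$, and $\Sigma\notin\omega(\mathcal L^H_\Gamma)$.

*Proof:* The spectrum $\Phi$ satisfies (6), so it is optimal by part 2) of Theorem 4.2. Since $v_0\in\operatorname{Range}\Phi(\{\theta_0\})$, equation (6) also gives
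$$\operatorname{rank}\Psi(\{\theta_0\})<\operatorname{rank}\Phi(\{\theta_0\}).$$
Suppose $\Sigma=\omega(\Lambda')$ with $Q':=Q_{\Lambda'}>0$. Then $Q'^{-1}\Psi Q'^{-1}$ is feasible and satisfies (6) with $\Lambda'$. Theorem 4.2 gives $Q'\Phi Q'=\Psi$, so the two ranks are equal. This is a contradiction. $\square$

*Proof of Theorem 5.2: Sufficiency.* Let $\Psi$ be regular and $\Sigma\in\mathcal C^\circ$. Theorem 4.2 provides a multiplier $\hat\Lambda\in\operatorname{Range}\Gamma$, and Lemma 5.3 shows that $Q_{\hat\Lambda}>0$. By (6), the only solution is (1), and $\omega(\hat\Lambda)=\Sigma$.

Now let $\Lambda\in\mathcal L^H_\Gamma$ be arbitrary, and put $W:=Q^{-1}W_\Psi$. We claim that, for $R=G^*MG$ with $M$ Hermitian,

$$RW=0\ \ \mu\text{-a.e.}\quad\Longrightarrow\quad R\equiv0. \tag{10}$$

Otherwise, some column $p$ of $Q^{-1}R$ is a nonzero smooth function with $W_\Psi^*p=0$. Let $v$ be its first-order Taylor polynomial at a point $\theta_0$ where $p\neq0$. Then $|W_\Psi^*v|=|W_\Psi^*(v-p)|=O(|t|^2)$, so $\mathcal E(\theta_0,v)<\infty$. This contradicts regularity.

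By (3) and (10), $\omega(\Lambda)\in\mathcal C^\circ$. On the open convex set $\mathcal L^H_\Gamma$, the functional $J$ is real-analytic, with gradient $\Sigma-\omega(\Lambda)$. Its second variation in the direction $M$ is $2\langle RW,Q^{-1}RW\rangle$. By (10), this is positive for every nonzero $M\in\operatorname{Range}\Gamma$. Hence $\omega$ is injective and has invertible differential, so it is an analytic diffeomorphism onto $\mathcal C^\circ$.

*Necessity.* Let $\mathcal E(\theta_0,v)<\infty$. Take a separating bank $G$, and let $Q_1$ be given by Lemma 5.4 with $\Omega=I$. By (9), $\Phi_1:=Q_1^+\Psi Q_1^+$ is a finite measure. Finiteness of $\mathcal E$ also gives $\Psi(\{\theta_0\})v_0=0$, so that $Q_1\Phi_1Q_1=\Psi$. We distinguish three cases, of which the last two together cover every prior.

*(i) $\Psi$ is nondegenerate.* By Lemma 5.5, it suffices to show that $\Sigma:=\Gamma(\Phi_1+v_0v_0^*\delta_{\theta_0})$ belongs to $\mathcal C^\circ$. If it does not, (3) gives a nonzero $R=G^*MG\ge0$ with $RQ_1^+W_\Psi=0$ $\mu$-a.e. The rational matrix $(\det Q_1)(\operatorname{adj}Q_1)R$ is not identically zero. It vanishes at $\theta_0$ and equals $(\det Q_1)^2Q_1^{-1}R$ elsewhere, so its columns are annihilated by $W_\Psi^*$. Clearing denominators contradicts nondegeneracy. This proves the last assertion of the theorem.

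*(ii) $\Psi$ has infinite support.* Choose $\varepsilon>0$ with $\varepsilon Q_1\le I/2$, and put
$$G_0:=I-\varepsilon Q_1,\qquad S:=\varepsilon(2I-\varepsilon Q_1),\qquad\Phi_0:=S^{-1}\Phi_1S^{-1}.$$
We use the square bank $UG_0$, with $U$ rational and unitary on $\mathbb T^d$. For $\Lambda=-I$, this bank gives $Q=I-G_0^2=Q_1S=SQ_1$. Hence $Q\ge0$, $Q(\theta_0)v_0=0$ and $Q\Phi_0Q=\Psi$. For a square bank, (3) shows that every positive definite element of $\mathcal C$ is strictly feasible. By Lemma 5.5, it remains to choose $U$ so that $\int U\,dX\,U^*>0$, where $X:=G_0\Phi_0G_0$.

The support of $X$ is infinite, so there are disjoint closed balls $E_1,\dots,E_m$ with $X(E_k)\ne0$. Choose unitary matrices $U_k$ with $U_kX(E_k)U_k^*\ge c\,e_ke_k^*$, where $c>0$ and $e_k$ is the $k$-th unit vector. After multiplication by a phase, $U_k=(I+iH_k)(I-iH_k)^{-1}$ with $H_k$ Hermitian. Let $H$ be a Hermitian trigonometric polynomial which is uniformly close to $H_k$ on each $E_k$. Then $U:=(I+iH)(I-iH)^{-1}$ has the required property.

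*(iii) $\Psi$ has finite support.* Let $q\ne0$ be a scalar trigonometric polynomial vanishing on the support. Take a covariance bank with $|q|^2I=G^*MG$ for some $M$. Then $\operatorname{tr}M\omega(\Lambda)=0$ for all $\Lambda\in\mathcal L^H_\Gamma$. By (3), the image of $\omega$ misses $\mathcal C^\circ$. $\square$

### B. Which priors are regular

*Corollary 5.6:*

1) If $d\ge5$, no prior is regular.
2) Let $d\le4$, and let $\Psi_{ac}$ be the density of the Lebesgue absolutely continuous part of $\Psi$. If $\|\Psi_{ac}^{-1}\|\in L^q$ with $q=d/(4-d)$, where $q=\infty$ for $d=4$, then $\Psi$ is regular. No smaller exponent has this property.
3) A bounded rational density $\Psi$ on $\mathbb T$ is regular if and only if $\det\Psi\not\equiv0$ and the poles of $\Psi^{-1}$ on $\mathbb T$ have order at most two.

*Proof:* 1) For $d\ge5$, the function $|t|^{-4}$ is locally integrable. By Fubini's theorem, $\mathcal E(\theta_0,v)$ is finite for almost every $\theta_0$ and every $v$.

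2) Let $\ell$ be the least eigenvalue of $\Psi_{ac}$. If $\mathcal E(\theta_0,v)<\infty$, then $\int\ell|t|^{-4}dt<\infty$ on a small ball around $\theta_0$. For $d=4$, this is impossible. For $d<4$, Hölder's inequality on that ball gives
$$\infty=\int|t|^{-d}\,dt\le\Big(\int\ell|t|^{-4}dt\Big)^{d/4}\Big(\int\ell^{-d/(4-d)}dt\Big)^{(4-d)/4}<\infty,$$
again a contradiction. For sharpness, take $\Psi=\operatorname{dist}(\theta,\theta_0)^\beta I$ with $\beta>4-d$. This prior is not regular, while $\|\Psi^{-1}\|\in L^q$ for all $q<d/\beta$.

3) By Rellich's theorem [8, Chapter II, §6], an analytic Hermitian matrix function of one real variable has, locally, analytic eigenvalues and orthonormal eigenvectors. Near $\theta_0$, each eigenvalue of $\Psi$ is nonnegative, so it is either at least $ct^2$ or $O(t^4)$. The stated condition says that only the first case occurs. Then every $\mathcal E(\theta_0,v)$ diverges. In the second case, let $p$ be the eigenvector and $v$ its first-order Taylor polynomial. Then $|\Psi^{1/2}v|\le|\Psi^{1/2}p|+O(t^2)=O(t^2)$, and $\mathcal E(\theta_0,v)$ is finite. $\square$

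If $\Psi$ is bounded and coercive, so is (1). Hence Theorem 7.2 of [4] is a special case of Theorem 5.2. For such priors, it remains true for $d=2,3,4$ and every $m$. For $d\ge5$, it fails for every separating bank.

*Remark 5.7:* The linear term of $v$ cannot be omitted. Let $d=1$ and
$$\Psi=(1-\cos\theta)^2I+ww^*,\qquad w=(\sin\theta,\,-1)^\top .$$
This prior is positive definite off $\theta=0$. For each constant $a\ne0$, we have $a^*\Psi a\ge c\theta^2$ near $0$. Thus all scalar priors $a^*\Psi a$ are regular. However, $v(t)=(1,t)^\top$ gives $v^*\Psi v=O(t^4)$, so $\Psi$ is not regular.

## VI. THE ONE-DIMENSIONAL CASE: UNIQUENESS AND SPECTRAL LINES

For the banks (2), the failure of (1) can be described precisely. Scalar Kullback–Leibler counterparts of this structure may be found in [7].

*Theorem 6.1:* Let $G$ be as in (2), let $\Psi$ be nondegenerate, and let $\Sigma\in\mathcal C$ be possibly singular. Take $\Lambda$ and $\tilde Q$ from part 3) of Theorem 4.2, and put $\mathcal N(\theta):=V(\theta)\cap\ker\tilde Q(\theta)$. Then

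$$\sum_{\theta\in\mathbb T}\dim\mathcal N(\theta)\le\operatorname{rank}A. \tag{11}$$

Every solution equals $\tilde Q^+\Psi\tilde Q^+$ outside the finite set $\mathcal Z:=\{\theta:\mathcal N(\theta)\ne\{0\}\}$. If $\Psi$ has no atoms, the solution is unique and has the form

$$\hat\Phi=\tilde Q^+\Psi\tilde Q^++\sum_{\theta\in\mathcal Z}X_\theta\,\delta_\theta,\qquad X_\theta\ge0,\quad\operatorname{Range}X_\theta\subset\mathcal N(\theta). \tag{12}$$

*Proof:* Take distinct points $z_j=e^{i\theta_j}$, finitely many, and vectors $v_j\in\mathcal N(\theta_j)$. Put $x_j:=G(z_j)v_j$. We claim that

$$\sum_jAx_j=0\quad\Longrightarrow\quad v_j=0\text{ for all }j. \tag{13}$$

Let $u(z):=\sum_jv_j/(z-z_j)$ and $x:=\sum_jx_j$. The resolvent identity and $Ax=0$ give
$$G(z)u(z)=\sum_j\frac{x_j}{z-z_j}-(zI-A)^{-1}x=\frac1z\sum_j\frac{z_jx_j}{z-z_j}.$$
By Lemma 2.1, each $x_j$ belongs to $\operatorname{Range}\Sigma$, so $u(z)\in V(\theta)$ away from the points $z_j$. Therefore, on the circle,
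$$0\le u^*Qu=h(z):=\sum_{j,k}\frac{v_j^*v_k+\bar z_jz_k\,x_j^*\Lambda x_k}{(z^{-1}-\bar z_j)(z-z_k)} .$$
The rational function $h$ vanishes at $0$ and $\infty$, and its only possible poles are the $z_j$. The coefficient of the double pole at $z_j$ is a multiple of $v_j^*Q(\theta_j)v_j=0$. A simple pole on the circle would make $h$ change sign. Hence $h$ has no poles, and $h\equiv0$.

The polynomial $p:=u\prod_j(z-z_j)^2$ thus satisfies $\Pi p=p$ and $\tilde Qp=0$ on all of $\mathbb T$. By (5), $\int p^*d\Psi\,p=0$. Nondegeneracy gives $p\equiv0$, which proves (13).

By (13), the direct sum of the spaces $\mathcal N(\theta)$ is mapped injectively into $\operatorname{Range}A$. This proves (11). Outside $\mathcal Z$ we have $\tilde Q^+\tilde Q=\Pi$, so (5) determines every solution there. If $\Psi$ has no atoms, (5) also gives $\tilde Q(\theta)\hat\Phi(\{\theta\})=0$, whence (12). By (13), the spaces $G(\theta)\mathcal N(\theta)$ are linearly independent. The constraint $\Gamma(\hat\Phi)=\Sigma$ therefore determines the matrices $X_\theta$. $\square$

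*Remark 6.2:* The bound and both hypotheses are needed. In each example, optimality follows from part 2) of Theorem 4.2 with $\Pi=I$.

1) Let $G=\operatorname{col}(z^{-1}I,\dots,z^{-\ell}I)$, so that $\operatorname{rank}A=m(\ell-1)$. Take $q=\prod_{j=1}^{\ell-1}|z-z_j|^2$ with distinct $z_j\in\mathbb T$, and $\Psi=q^2I$. Then $\Phi=I+\sum_jI\delta_{\theta_j}$ satisfies (6) with $Q=qI$. So (11) is attained.

2) Let $\Psi$ be atomless and degenerate, with $\int p^*d\Psi\,p=0$. After dividing out common zeros, $p$ does not vanish on $\mathbb T$. For a large covariance bank, $Q:=|p|^2I-pp^*$ has the form $Q_\Lambda$. For large $k$, the spectra $Q^+\Psi Q^++(1+\varepsilon\cos k\theta)pp^*$, $|\varepsilon|\le1$, have the same moments and satisfy (6). So uniqueness fails.

3) Let $A=\operatorname{diag}(a,-a)$ with $0<a<1$, $B=I$ and $\Lambda=-(1-a)^2I$. Then $Q\ge0$ is diagonal, and it is singular exactly at $\theta=0,\pi$. With $T=e_1e_2^*+e_2e_1^*$, put
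$$\Phi_\varepsilon:=I+(I+\varepsilon T)\delta_0+(I-\varepsilon T)\delta_\pi,\qquad|\varepsilon|\le1 .$$
At both points, $QTQ=0$ and $GTG^*=T/(1-a^2)$. Thus $\Gamma(\Phi_\varepsilon)$ and the nondegenerate prior $\Psi:=Q\Phi_\varepsilon Q$ do not depend on $\varepsilon$. So atoms in the prior can destroy uniqueness.

## VII. DIMENSIONS ABOVE FOUR

By Corollary 5.6, no choice of prior restores (1) when $d\ge5$. A change of exponent does. Let $\nu\ge2$ be an integer, $\Xi$ a bounded, coercive density, and $\Omega>0$ a $C^2$ matrix function. Define

$$D_\nu(\Phi):=\int\operatorname{tr}(\Omega\,d\Phi)-\frac{\nu}{\nu-1}\int\operatorname{tr}\big(\Xi^{1/2}\Phi_{ac}\,\Xi^{1/2}\big)^{1-1/\nu}d\theta .$$

For $\Omega=I$ and $\Xi=\Psi^{1/(\nu-1)}$, the second integrand is the sandwiched Rényi trace of [11], and $D_2=d_H^2(\cdot,\Psi)-\|\Psi\|_1$. For $\Omega=\Xi=\Psi^{-1}$, we obtain the $\tau$-divergence of [17], up to a positive factor and an additive constant. In this section,

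$$Q:=\Omega+G^*\Lambda G,\qquad\Phi_\Lambda:=(Q^{-1}\Xi)^{\nu-1}Q^{-1}.$$

The density $\Phi_\Lambda$ is rational when $\Omega$ and $\Xi$ are.

*Theorem 7.1:* If $d\le2\nu$, then for every bank and every $\Sigma\in\mathcal C^\circ$ there is a unique $\Lambda\in\operatorname{Range}\Gamma$ with $Q>0$ and $\Gamma(\Phi_\Lambda)=\Sigma$. Moreover, $\Phi_\Lambda$ is the unique minimizer of $D_\nu$ among the feasible spectra.

If $d>2\nu$, then for every separating bank there is $\Sigma\in\mathcal C^\circ$ for which the unique minimizer has an atom.

The boundary argument below is that of [2], used for $m=1$ in [18].

*Proof:* Where $Q>0$, put $Y:=\Xi^{1/2}Q^{-1}\Xi^{1/2}$, so that $\Phi_\Lambda=\Xi^{-1/2}Y^\nu\Xi^{-1/2}$. The function
$$X\mapsto\operatorname{tr}Y^{-1}X-\tfrac{\nu}{\nu-1}\operatorname{tr}X^{1-1/\nu}$$
is strictly convex on $X\ge0$ and stationary at $X=Y^\nu$. Apply this with $X=\Xi^{1/2}\Phi_{ac}\Xi^{1/2}$. We find that, if $Q\ge0$ is invertible almost everywhere and $\Phi_\Lambda$ is integrable, the minimizers of $D_\nu(\Phi)+\operatorname{tr}\Lambda\Gamma(\Phi)$ are exactly

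$$\Phi=\Phi_\Lambda+\Phi_s,\qquad\Phi_s\in\mathcal M_+\text{ singular},\quad Q\Phi_s=0. \tag{14}$$

Let $d\le2\nu$. On $\{\Lambda\in\operatorname{Range}\Gamma:Q\ge0\}$, consider
$$J_\nu(\Lambda):=\operatorname{tr}\Lambda\Sigma+\frac1{\nu-1}\int\operatorname{tr}Y^{\nu-1}d\theta,$$
where the integrand is $+\infty$ at points where $Q$ is singular. This functional is convex because $Y^{-1}$ is affine in $\Lambda$. It is lower semicontinuous by Fatou's lemma. Where $Q>0$ on $\mathbb T^d$, it is strictly convex, with gradient $\Sigma-\Gamma(\Phi_\Lambda)$.

If $\|\Lambda_k\|\to\infty$ in the domain, every limit point $M$ of $\Lambda_k/\|\Lambda_k\|$ satisfies $G^*MG\ge0$ and $G^*MG\not\equiv0$. By (3), $J_\nu(\Lambda_k)\to\infty$. So $J_\nu$ has a minimizer $\hat\Lambda$.

For $0<s<1$, put $\Lambda_s:=(1-s)\hat\Lambda$, so that $Q_s=(1-s)\hat Q+s\Omega>0$. The function $s\mapsto J_\nu(\Lambda_s)$ is nondecreasing. Differentiating it gives $\operatorname{tr}\Lambda_s\Gamma(\Phi_{\Lambda_s})\ge\operatorname{tr}\Lambda_s\Sigma$. Since $\operatorname{tr}Q\Phi_\Lambda=\operatorname{tr}Y^{\nu-1}$, this yields
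$$\int\operatorname{tr}\Omega\Phi_{\Lambda_s}\,d\theta\le(\nu-1)J_\nu(\Lambda_s)-\nu\operatorname{tr}\Lambda_s\Sigma\le(\nu-1)J_\nu(0)+\nu|\operatorname{tr}\hat\Lambda\Sigma| .$$

Suppose $\hat Q(\theta_0)v_0=0$ with $v_0\ne0$. Then $v_0^*\hat Q(\theta_0+t)v_0=O(|t|^2)$, so
$$\operatorname{tr}\Omega\Phi_{\Lambda_s}\ge c\|Q_s^{-1}\|^\nu\ge c'(|t|^2+s)^{-\nu}.$$
Because $d\le2\nu$, the integral of the right side diverges as $s\downarrow0$. This contradicts the preceding bound. Hence $\hat Q>0$ and the gradient vanishes at $\hat\Lambda$. Strict convexity and (14) give the two uniqueness claims.

Let $d>2\nu$, and take $Q$ from Lemma 5.4. By (9), $\Phi_\Lambda=O(|t|^{-2\nu})$ is integrable, and it is coercive. Hence $\Phi:=\Phi_\Lambda+v_0v_0^*\delta_{\theta_0}$ has $\Gamma(\Phi)\in\mathcal C^\circ$ by (3). It is the only spectrum of the form (14) with these moments, and so it is the unique minimizer. $\square$

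*Remark 7.2:* The first part uses only that the functions $G^*\Lambda G$ form a finite-dimensional space of $C^2$ functions containing a positive definite one. It therefore also covers the general symmetric sets of lags in [17]. For $\nu>2$, we do not characterize the admissible noncoercive priors.

## VIII. SOLUTION OF THE DUAL PROBLEM BY SEMIDEFINITE PROGRAMMING

The algorithms of [4], [13] work in the interior of the dual domain, which need not contain a multiplier when $\Psi$ is not regular. We show that, for the bank (2) and a rational prior, the whole dual problem is a finite system of linear matrix inequalities. For constant matrices, a semidefinite formulation is given in [12]. Here we use storage functions in the sense of Willems [16], one for the past and one for the future, because the optimal factor is not causal.

Let $\Psi=HH^*$, where
$$H(z)=\sum_{k\ge0}C_\Psi A_\Psi^kB_\Psi z^{-k}$$
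is $m\times r$, $A_\Psi$ is a stable $n_\Psi\times n_\Psi$ matrix, and $(A_\Psi,B_\Psi)$ is reachable. Zeros on the circle and deficient rank are allowed. Put $\rho(x,w):=|w|^2+x^*\Lambda x$.

Let $Y$, $P$, $Z$ be Hermitian forms on $\mathbb C^n$, $\mathbb C^n\times\mathbb C^{n_\Psi}$, $\mathbb C^r$, identified with their matrices. Require that, for all $x,w,s,e$,

$$\rho(x,w)+Y[x]-Y[Ax+Bw]\ge0, \tag{15}$$
$$\rho(x,w)-2\operatorname{Re}w^*C_\Psi s+P[Ax+Bw,A_\Psi s]-P[x,s]\ge0, \tag{16}$$
$$Y[x]+P[x,B_\Psi e]+Z[e]\ge0. \tag{17}$$

These are linear matrix inequalities in $(\Lambda,Y,P,Z)$, of sizes $n+m$, $n+n_\Psi+m$ and $n+r$.

*Theorem 8.1:* Let $\Sigma\in\mathcal C^\circ$. The semidefinite program

$$\text{minimize}\quad\operatorname{tr}\Lambda\Sigma+\operatorname{tr}Z\qquad\text{subject to (15)–(17)}$$

has a solution, and its value is $\|\Psi\|_1-f(\Sigma)$. The $\Lambda$-components of its solutions are exactly the multipliers of Problem 3.2.

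*Proof:* By (7), it suffices to prove two facts for each fixed $\Lambda$. First, (15)–(17) are feasible if and only if $Q_\Lambda\ge0$ and $J(\Lambda)<\infty$. Second, in that case, $\min\operatorname{tr}Z=J(\Lambda)-\operatorname{tr}\Lambda\Sigma$.

For $w\in\ell^2(\mathbb Z)$, let $x$ be the square-summable solution of $x_{k+1}=Ax_k+Bw_k$. Let $s_k:=A_\Psi^kB_\Psi e$ for $k\ge0$, and $\hat w:=\sum_kw_kz^{-k}$. Parseval's identity gives

$$\sum_{k<0}\rho(x_k,w_k)+\sum_{k\ge0}\big[\rho(x_k,w_k)-2\operatorname{Re}w_k^*C_\Psi s_k\big]=\int\big(\hat w^*Q\hat w-2\operatorname{Re}\hat w^*He\big)d\theta. \tag{18}$$

Call the two sums the past cost and the future cost. If $Q\ge0$, the infimum of (18) over $w$ is $-Z_\Lambda[e]$, where
$$Z_\Lambda[e]:=\lim_{\varepsilon\downarrow0}\int e^*H^*(Q+\varepsilon I)^{-1}He\,d\theta .$$
Summing over an orthonormal basis gives $\operatorname{tr}Z_\Lambda=J(\Lambda)-\operatorname{tr}\Lambda\Sigma$, finite or not.

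Assume (15)–(17). Sum (15) over $k<0$ and (16) over $k\ge0$, and add (17). This shows that (18) is at least $-Z[e]$. Taking $e=0$ gives $Q\ge0$, and then $Z\ge Z_\Lambda$.

Conversely, let $Q\ge0$ and $J(\Lambda)<\infty$. Define $Y[x]$ as the infimum of the past cost over inputs with $x_0=x$. Define $P[x,s]$ as the infimum of the future cost from $(x_0,s_0)=(x,s)$, with $s_{k+1}=A_\Psi s_k$. Every $x$ is reachable, so (18) shows that $Y[x]$ and $P[x,B_\Psi e]$ are finite and satisfy (17) with $Z=Z_\Lambda$. Appending one step to a past input gives (15). Prepending one step to a future input gives
$$P[x,s]\le\rho(x,w)-2\operatorname{Re}w^*C_\Psi s+P[Ax+Bw,A_\Psi s], \tag{19}$$
which is (16) once $P$ is known to be finite.

It remains to show that $Y$ and $P$ are finite Hermitian forms. Let $q\ge0$ be a Hermitian form on a vector space, and let $b(\xi,w)$ be sesquilinear. The infimum of $q(w)+2\operatorname{Re}b(\xi,w)$ over $w$ is finite exactly when $b(\xi,\cdot)$ is bounded for the seminorm $q^{1/2}$. Such $\xi$ form a subspace. On it, the infimum is minus the squared dual norm of $b(\xi,\cdot)$, which is a Hermitian form in $\xi$.

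This applies to $P$, with $q(w)=\int\hat w^*Q\hat w\,d\theta$ on inputs supported in $k\ge0$. It also applies to $Y$, after writing a past input as a fixed linear function of $x$ plus an input with $x_0=0$. On the latter inputs, the past cost is again $\int\hat w^*Q\hat w\,d\theta$.

Finally, the subspace on which $P$ is finite contains all pairs $(x,B_\Psi e)$. By (19), it is invariant under $(x,s)\mapsto(Ax,A_\Psi s)$. Since $(A_\Psi,B_\Psi)$ is reachable, it is the whole space. $\square$

Given a multiplier, the optimal spectrum is (1) if $\Psi$ is regular. If $\Psi$ is only nondegenerate, it is (12), and the weights $X_\theta$ are found from the linear equation $\Gamma(\hat\Phi)=\Sigma$.

## APPENDIX

## A MULTIPLIER WITH A PRESCRIBED ZERO

*Proof of Lemma 5.4:* We may assume $\theta_0=0$. Complete $v_0$ to a basis $v_0,u_2,\dots,u_m$ of $\mathbb C^m$. Put
$$x_0:=G(0)v_0,\qquad x_j:=\partial_jG(0)v_0+G(0)v_j,$$
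so that $G(t)v(t)=x_0+\sum_jt_jx_j+O(|t|^2)$. By the second condition in (8), the vectors
$$x_0,\ x_1,\dots,x_d,\ G(0)u_2,\dots,G(0)u_m$$
are linearly independent. Hence there is a matrix $T$ with kernel $\mathbb Cx_0$ that maps the other vectors in this list to an orthonormal family.

Put $R:=G^*T^*TG\ge0$. Then $\ker R(0)=\mathbb Cv_0$. By the first condition in (8), $x_0\notin\operatorname{Range}G(\theta)$ for $\theta\ne0$, so $R>0$ off $0$.

The matrix $S(t):=[\,v(t)\ \ u_2\ \cdots\ u_m\,]$ is invertible for small $t$. Orthonormality gives
$$S^*RS=\begin{bmatrix}|t|^2+O(|t|^3)&O(|t|^2)\\O(|t|^2)&I+O(|t|)\end{bmatrix}\ \ge\ \frac12\begin{bmatrix}|t|^2&0\\0&I\end{bmatrix}$$
near $t=0$.

By (8) again, there is a constant $m\times n$ matrix $F$ with $FG(t)=\Omega(t)^{1/2}+O(|t|^2)$. Thus $R_0:=\Omega-G^*F^*FG=O(|t|^2)$. Take $\Lambda:=\kappa T^*T-F^*F$, so that $Q=R_0+\kappa R$. For large $\kappa$, we have $Q>0$ off $0$ and $\ker Q(0)=\mathbb Cv_0$. Moreover, near $t=0$,
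$$S^*QS=\begin{bmatrix}a&b^*\\b&D\end{bmatrix}\ \ge\ \frac\kappa4\begin{bmatrix}|t|^2&0\\0&I\end{bmatrix},\qquad b=O(|t|^2).$$

The Schur complement $s:=a-b^*D^{-1}b$ is therefore at least $\kappa|t|^2/4$. Both $D^{-1}$ and $b/s$ are bounded, so block inversion gives $(S^*QS)^{-1}=\operatorname{diag}(1/s,0)+O(1)$. Multiplying by $S$ on the left and by $S^*$ on the right yields (9). $\square$
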